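# Exact local criterion for the Taylor–Couette stability boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the onset of non-oscillatory axisymmetric instability in circular Couette flow is governed exactly by a local, viscous version of Rayleigh's criterion. The criterion holds for every radius ratio and for both senses of rotation. It contains one length $\ell(r)$, which depends on the geometry alone, and it expresses the stability line as the lower envelope of explicit hyperbolas. The reason is a convexity property of the non-self-adjoint eigenvalue problem. We also locate the onset of all axisymmetric modes, oscillatory ones included, within universal constant factors. This proves the narrow-gap, wide-gap and $3/5$ laws uniformly in the parameters.

## 1. Introduction

Since Taylor's work [1], the threshold for vortex formation between rotating cylinders has been computed for many geometries [2]. Formulae for the whole threshold curve have remained approximate.

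Donnelly and Fultz [3] obtained the exponent $3/5$ for strong counterrotation on dimensional grounds. Esser and Grossmann [4], building on Coles [5], covered the full parameter space. They balanced the centrifugal drive at one radius $r_p$ against viscous damping on one length $\ell$. Both were prescribed by physical arguments, and one constant was calibrated. Later, Dutcher and Muller [6] gave fitted formulae, and Deguchi [7] derived formal asymptotics for rapid rotation. Recent work on narrow gaps also determines the counterrotating threshold numerically [8].

None of these formulae has a proven error bound. It is not even evident that a local balance can describe a sixth-order, non-self-adjoint problem whose coefficient changes sign. On the rigorous side, Yudovich [9] applied the theory of oscillation kernels to corotation. Barkovskii and Yudovich [10] extended the spectral theory to a weight of variable sign, and thus to counterrotation.

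We show in Sect. 2 that the local balance is exact. The function $\ell(r)$ is determined by the geometry, and $r_p$ is selected by a maximum principle. Section 3 gives explicit bounds, and Sects. 4 and 5 draw the consequences. To our knowledge the convexity, the exact criterion and the uniform bounds are new. Section 6 states what remains open.

The cylinders have radii $r_1<r_2$ and angular velocities $\omega_1>0$ and $\omega_2$. We write $\eta=r_1/r_2$, $d=r_2-r_1$ and $R_i=\omega_ir_id/\nu$. The laminar angular velocity is $\Omega=A+B/r^2$, where

$$A=-\frac{\eta^2\omega_1-\omega_2}{1-\eta^2},\qquad B=\frac{\omega_1-\omega_2}{1-\eta^2}\,r_1^2 .$$

The centrifugal drive is

$$\Phi(r)=-\frac{[(r^2\Omega)^2]'}{\nu^2r^3}=\frac a{r^2}-b,\qquad a=-\frac{4AB}{\nu^2},\quad b=\frac{4A^2}{\nu^2}. \tag{1}$$

If $\Phi(r_1)\le0$, then $\Phi\le0$ in the whole gap and axisymmetric modes decay [11]. We call a profile of the form (1) *driven* if $a>0$, $b\ge0$ and $\Phi(r_1)>0$. Its node is $r_n=\sqrt{a/b}\in(r_1,\infty]$, and we put $d_n=r_n-r_1$.

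## 2. Derivation of the exact criterion

Consider a mode with axial wavenumber $k>0$ and growth rate $\nu\sigma$. Its radial velocity $u$ and azimuthal velocity $-2Av/\nu$ obey [2]

$$(M+\sigma)Mu=k^2\Phi v,\qquad (M+\sigma)v=u,\qquad u=u'=v=0\ \text{ at } r_1,r_2. \tag{2}$$

Here $M=M_0+k^2$ and $M_0=-\partial_r^2-r^{-1}\partial_r+r^{-2}$.

For real $\sigma\ge0$, write (2) as $v=k^2G\Phi v$, where $G$ is the product of the two Green's operators. Let $\lambda(k,\sigma;\Phi)\ge0$ be the largest real point in the spectrum of the compact operator $k^2G\Phi$. Define

$$\Lambda_0(\Phi)=\sup_{k>0}\lambda(k,0;\Phi),\qquad \Lambda(\Phi)=\sup_{k>0,\ \sigma\ge0}\lambda(k,\sigma;\Phi).$$

If $m_1>0$ is the lowest Dirichlet eigenvalue of $M_0$, then $\|G\|\le(m_1+k^2)^{-2}(m_1+k^2+\sigma)^{-1}$. Hence both suprema are finite, and $\lambda\to0$ as $\sigma\to\infty$. The spectrum will be shown to be real, so $\lambda$ is continuous. Therefore:

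- For $\Lambda>1$ there is a mode with real $\sigma>0$.
- For $\Lambda<1$ there is no mode with real $\sigma\ge0$.
- $\Lambda_0=1$ is the classical neutral curve of steady Taylor vortices.

The argument below applies to $\Lambda$ and to $\Lambda_0$ alike.

### A matrix lemma

A matrix is totally nonnegative (TN) if all its minors are nonnegative, and totally positive (TP) if they are all positive. We use these classical facts [12,13]:

- Products and principal submatrices of TN matrices are TN.
- A positive definite tridiagonal matrix with nonnegative entries is TN.
- Every TN matrix is a limit of TP matrices.
- TP matrices have positive, distinct eigenvalues.

Put $J=\mathrm{diag}((-1)^i)$.

**Lemma.** *Let $L$ be a nonsingular $n\times n$ matrix such that $\hat L=JLJ$ is TN. Let $D$ be a real diagonal matrix whose entries change sign at most once.*

*(i) All eigenvalues of $L^{-1}D$ are real.*

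*(ii) If $D$ is positive on a set $I$ of consecutive indices, the largest eigenvalue of $L^{-1}D$ is at least the spectral radius of $(L_{II})^{-1}D_{II}$.*

Part (i) is the matrix counterpart of the result of [10]. We prove it because (ii) uses the same construction.

*Proof.* By continuity we may assume that $\hat L$ is TP and $D$ is nonsingular. After reversing the order of the indices if necessary, $D$ is positive on $P=\{1,\dots,p\}$ and negative on the complement $O$.

For $t\ge0$, let $W$ be the diagonal matrix equal to $t|D|$ on $O$ and zero on $P$. Let $C(t)$ be the $P\times P$ block of $(L+W)^{-1}$. Then

$$\det(L-tD)=\det(L+W)\,\det\bigl(1-tC(t)D_{PP}\bigr).$$

Take $\alpha,\beta\subset P$ of equal size. Jacobi's formula for the minors of an inverse, followed by expansion in $W$, gives

$$C(t)[\alpha,\beta]=\frac{\sum_{K\subset O}W_K\,\hat L[\beta^c\setminus K,\ \alpha^c\setminus K]}{\sum_{K\subset O}W_K\,\hat L[K^c,K^c]},\qquad W_K=\prod_{i\in K}W_{ii}. \tag{3}$$

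Square brackets denote minors. No signs appear, because the elements of $O$ occupy the same final positions in $\alpha^c$ and in $\beta^c$.

Thus $C(t)$ is TP, and it tends to $(L_{PP})^{-1}$ as $t\to\infty$. The $p$ eigenvalues of $tC(t)D_{PP}$ are positive, distinct and continuous for $t>0$. They tend to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. Each passes through $1$, and no two do so at the same $t$. So $\det(L-tD)$ has $p$ distinct positive roots.

The same argument applied to $-D$, with reversed indices, gives $n-p$ negative roots. These are all the roots, which proves (i).

For (ii), Eq. (3) shows that $C(t)$ is a convex combination of the $P\times P$ blocks of the matrices $Z=(L_{SS})^{-1}$, where $S=K^c\supset I$. Deleting from $S$ an index $z\notin I$ changes the entries of the inverse to

$$Z_{xy}-Z_{xz}Z_{zy}/Z_{zz}.$$

The inverse of $\hat L_{SS}$ has checkerboard signs. Hence $Z_{xy}$ has the sign $\epsilon_x\epsilon_y$, where $\epsilon_x=(-1)^{x+j}$ if $x$ is the $j$-th element of $S$. Since $\epsilon$ is constant on $I$, each deletion decreases the entries with $x,y\in I$.

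It follows that $C(t)_{II}\ge(L_{II})^{-1}\ge0$ entrywise. Let $\rho$ be the spectral radius in (ii). The Perron root of $tC(t)D_{PP}$ is at least $t\rho$, so it reaches $1$ at some $t\le1/\rho$. Then $1/t\ge\rho$ is an eigenvalue of $L^{-1}D$. ∎

### Convexity

Multiplying $u$ and $v$ by $\sqrt r$ turns $M_0$ into $-\partial_r^2+3/(4r^2)$ on $L^2(dr)$. Divide the gap into $N$ equal steps, and let $M_N$ be the three-point difference matrix of $M$ on the nodes $1,\dots,N-1$. Let $\{\cdot\}$ denote the principal submatrix on the nodes $2,\dots,N-2$, and put

$$L_N=\{(M_N+\sigma)M_N\}\,\{M_N+\sigma\}.$$

The first factor is the five-point scheme for $u$, with $u=0$ at the two outermost nodes on each side. The second is the Dirichlet scheme for $v$. Both are positive definite. Since $JM_NJ$ and $J(M_N+\sigma)J$ are TN, so is $JL_NJ$.

Divided by the step, the inverses of the two factors converge uniformly to the corresponding Green's functions. This is the standard convergence for regular boundary value problems: the discrete initial value solutions converge together with their difference quotients, and the limiting boundary determinants are nonzero. Hence $L_N^{-1}$, viewed as a step kernel, tends to $G$ in operator norm. The nonzero eigenvalues of $k^2L_N^{-1}\mathrm{diag}\,\Phi$ therefore converge to those of $k^2G\Phi$.

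Every function $a/r^2-b$ with real $a,b$ is monotone, so it changes sign at most once. By part (i), the homogeneous polynomial

$$(\tau,a,b)\mapsto\det\bigl(\tau-k^2L_N^{-1}\mathrm{diag}\,\Phi\bigr)$$

has only real roots $\tau$ for all real $a,b$. Gårding's theorem [14] states that the largest root of such a polynomial is a convex function of the remaining variables.

Convexity survives limits and suprema. Thus $\Lambda$ and $\Lambda_0$ are convex and positively homogeneous on the whole $(a,b)$ plane. They vanish for $\Phi\le0$, because $L_N^{-1}\mathrm{diag}|\Phi|$ is TN and has nonnegative eigenvalues.

Part (ii) gives a further inequality. Away from the walls, $L_N$ at $\sigma=0$ coincides with the symmetric matrix $M_N^3$, to which Rayleigh's principle applies. For a driven profile, with $r_*=\min(r_n,r_2)$, we obtain in the limit

$$\Lambda_0(\Phi)\ge\frac{k^2\int\Phi f^2\,dr}{\int fM^3f\,dr}. \tag{4}$$

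This holds for real smooth $f\ne0$ with compact support in $(r_1,r_*)$. By density it holds on $H_0^3(r_1,r_*)$, with the denominator read as a quadratic form. In particular $\Lambda_0>0$.

### Locality

Fix a driven $\Phi$. By convexity and homogeneity, there is a linear functional $F\le\Lambda$ on the $(a,b)$ plane with $F(\Phi)=\Lambda(\Phi)$. For any nonnegative profile $\Psi$ we have $F(\Psi)\ge-\Lambda(-\Psi)=0$.

Apply this to the profiles $1$, $r_1^{-2}-r^{-2}$ and $r^{-2}-r_2^{-2}$. With $c=F(1)\ge0$, it gives $c\,r_2^{-2}\le F(r^{-2})\le c\,r_1^{-2}$. Consequently $F(\Psi)=c\,\Psi(r_p)$ for some $r_p\in[r_1,r_2]$: the functional is an evaluation at one radius.

Now define

$$\ell(r)^4=\inf\{\Lambda(\Psi)/\Psi(r):\ \Psi\text{ driven},\ \Psi(r)>0\}. \tag{5}$$

Then $\ell(r)^4\Phi(r)\le\Lambda(\Phi)$ for all $r$. Also $\ell(r_p)^4\ge c$, so equality holds at $r_p$. We have proved the following.

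**Theorem 1.** *For every $0<\eta<1$, the function $\Lambda$ is convex in $(a,b)$. The length (5) depends only on the geometry, and every driven profile satisfies*

$$\Lambda(\Phi)=\max_{r_1\le r\le r_2}\ \ell(r)^4\,\Phi(r). \tag{6}$$

*The same holds for $\Lambda_0$, with the length $\ell_0$ defined from it by (5).*

To express this in Reynolds numbers, write (1) as

$$\ell^4\Phi=\frac{(R_1-R_2/\eta)(R_1+\gamma R_2)}{Q},\qquad \gamma=\frac{r^2-r_1^2}{\eta\,(r_2^2-r^2)},\qquad Q=\frac{(1+\eta)^2r^2d^4}{4\eta^2(r_2^2-r^2)\,\ell^4}.$$

For $R_1>0$ the two brackets cannot both be negative. Where both are positive, their product increases with $R_1$. So for every $R_2$ there is a single threshold, with $\Lambda<1$ below it and $\Lambda>1$ above it:

$$\boxed{\;R_1^c(R_2)=\inf_{r_1<r<r_2}\left[\frac12\Bigl(\frac1\eta-\gamma\Bigr)R_2+\sqrt{\frac14\Bigl(\frac1\eta+\gamma\Bigr)^2R_2^2+Q}\ \right]\;} \tag{7}$$

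The end points may be omitted. Section 3 gives $\ell(r_1)=0$. Moreover $\ell^{-4}$ is a supremum of affine functions of $r^{-2}$ and is finite on $(r_1,r_2]$, so it is continuous there.

Equations (6) and (7) are our main result. With $\ell_0$ in place of $\ell$, Eq. (7) is the neutral curve of steady vortices.

## 3. Bounds on the viscous length

Let $\delta(r)=\min(r-r_1,\,r_2-r)$ and $r_m=(r_1+r_2)/2$. Define the elementary quantity

$$E(\Phi)=\max_r\ \delta(r)^4\,\Phi(r).$$

**Theorem 2.** *For every geometry and every driven profile:*

*(i) If $E\le1/30$, every solution of (2), with real or complex $\sigma$, has $\mathrm{Re}\,\sigma<0$.*

*(ii) $E/1620\le\Lambda_0\le\Lambda\le30E$. In particular, the flow is unstable if $E>1620$.*

*(iii) For $r_1\le r\le r_m$, we have $0.157\,\delta\le\ell_0\le\ell\le2.35\,\delta$.*

### Proof of (i)

We use a weighted energy, as in [11,15], with a weight adapted to the node. Let $\langle f,g\rangle=\int f\bar g\,r\,dr$ in the original variables. For functions vanishing at the walls, put

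$$\mathcal N(v)=\langle M_0v,v\rangle=\int r^3|(v/r)'|^2dr=\int\bigl(|r v'|^2+|v|^2\bigr)\frac{dr}r .$$

For a Lipschitz weight $h>0$, Eq. (2) implies

$$-\mathrm{Re}\,\sigma\,\bigl(k^{-2}\langle Mu,u\rangle+\langle hv,v\rangle\bigr)=\mathcal Q,$$

$$\mathcal Q=k^{-2}\|Mu\|^2+\mathrm{Re}\langle Mv,hv\rangle-\mathrm{Re}\langle(\Phi+h)v,u\rangle .$$

It suffices to find $h$ such that $\mathcal Q>0$ for all nonzero pairs $(u,v)$ satisfying the boundary conditions.

We have $\|Mu\|^2\ge4k^2\mathcal N(u)$. By the Cauchy–Schwarz inequality, $\mathcal Q$ is positive provided that $\Phi+h\ge0$ and, for some constants $w$ and $\kappa$,

$$\mathrm{Re}\langle Mv,hv\rangle\ge w\,\mathcal N(v),\qquad\langle(\Phi+h)v,v\rangle\le\kappa\,\mathcal N(v),\qquad\kappa^2<16w. \tag{8}$$

*Case 1: $d_n\le5d/8$.* Put $z=r_1/r_n=e^{-m}$, $q=1-z$ and $r_0=r_nz^{-3/2}$. Choose $h=\max(-\Phi(r_0),-\Phi)$. With $\theta=v/r$, integration by parts gives

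$$\mathrm{Re}\langle Mv,hv\rangle=\int hr^3\bigl(|\theta'|^2+k^2|\theta|^2\bigr)dr-a|\theta(r_0)|^2 .$$

Here $v$ is extended by zero beyond $r_2$. Applying the Cauchy–Schwarz inequality on both sides of $r_0$ yields

$$|\theta(r_0)|^2\le\frac{1-r_1^2/r_0^2}{2r_0^2}\,\mathcal N(v).$$

Since $h\ge b(1-z^3)$, the first inequality in (8) holds with constant $b(2-3z^3+z^8)/2$. The arithmetic–geometric mean inequality gives $1+z+z^8\ge3z^3$, so we may take $w=bq/2$.

Next put $s=\ln(r_0/r)$ and $s_1=5m/2$. Then

$$\langle(\Phi+h)v,v\rangle=a\int_0^{s_1}(1-e^{-2s})|v|^2ds,\qquad 1-e^{-2s}\le\min(1,2s).$$

As $v$ vanishes at $s_1$, we also have

$$\int_0^{s_1}2s|v|^2ds\le\frac{s_1^3}{\sqrt{15}}\int_0^{s_1}|\partial_sv|^2ds .$$

The constant is the Hilbert–Schmidt norm of the kernel $2\sqrt{ss'}\,(s_1-\max(s,s'))$. Combining the two bounds, we may take

$$\kappa=\frac a{1+c_0/m^3},\qquad c_0=\sqrt{15}\,(2/5)^3=0.2478\ldots$$

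The last condition in (8) becomes

$$a\,r_n^2q^5<8\bigl[q^3+c_0(q/m)^3\bigr]^2. \tag{9}$$

Because $q/m\ge\sqrt{1-q}$, the bracket is at least

$$q^3+c_0(1-3q/2)\ \ge\ c_0\bigl(1-\sqrt{c_0/2}\bigr)>0.16 .$$

So the right side of (9) exceeds $0.2048$.

For the left side, convexity of $\Phi$ gives $\Phi(r)\ge2a(r_n-r)/r_n^3$. At $r=r_1+0.8\,d_n\le r_m$ this implies $\delta^4\Phi\ge0.16384\,a\,r_n^2q^5$. If $\delta^4\Phi\le1/30$ at this one radius, the left side of (9) is below $0.204$, as required.

*Case 2: $\Phi=a/r^2$.* Choose $h=w=a/r_2^2$, and put $l=\ln(1/\eta)$. Poincaré's inequality in the variable $\ln r$ allows $\kappa=2a/(1+\pi^2/l^2)$. Thus we need

$$a\,r_2^2<4(1+\pi^2/l^2)^2 .$$

Since $1-\eta\ge l/(1+l)$, the right side is at least $(1-\eta)^{-4}$. The condition $(d/2)^4\Phi(r_m)\le1/30$ gives $a\,r_2^2\le\frac{16}{30}(1-\eta)^{-4}$, which suffices.

*Case 3: $5d/8<d_n<\infty$.* Here $\Phi$ is a convex combination of two profiles with the same value at $r_m$. One has $d_n=5d/8$, and the other has $b=0$. For these two profiles, Cases 1 and 2 use only the value at $r_m$. The form $\mathcal Q$ is affine in $(\Phi,h)$, so the same convex combination of the two weights makes it positive. ∎

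### Proof of (ii)

The upper bound follows from (i) by homogeneity. Otherwise a multiple of $\Phi$ would have both $E\le1/30$ and $\Lambda>1$.

For the lower bound, take $r_*-r_1$ as the unit of length. Put $x=r-r_1$ and $r_c=r_1+1/2$. We first show that

$$E\le0.16384\,\Phi(r_c). \tag{10}$$

- For $x\le1/2$, we have $r_c/r\le1/(2x)$ and $(r_n^2-r^2)/(r_n^2-r_c^2)\le2(1-x)$. Hence $x^4\Phi\le\frac12x^2(1-x)\Phi(r_c)\le\Phi(r_c)/16$.
- For $x\ge1/2$ and $r_n\ge r_2$, monotonicity gives $\delta^4\Phi\le\Phi(r_c)/16$.
- For $1/2\le x\le1$ and $r_n<r_2$, convexity gives $\Phi\le2(1-x)\Phi(r_c)$, and $2(1-x)x^4\le0.16384$. Beyond $x=1$ the profile is negative.

Now insert $f=x^3(1-x)^3$ into (4). By Jensen's inequality, $\int\Phi f^2\ge\Phi(r_c)\int f^2$. With $M_0=-\partial_r^2+3/(4r^2)$, integration by parts gives

$$\int fM_0f=\int\Bigl(f'^2+\frac{3f^2}{4r^2}\Bigr),\qquad \int fM_0^2f=\int\Bigl(f''^2+\frac{3f'^2}{2r^2}-\frac{63f^2}{16r^4}\Bigr),$$

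$$\int fM_0^3f=\int\Bigl(f'''^2+\frac{9f''^2}{4r^2}-\frac{261f'^2}{16r^4}+\frac{4851f^2}{64r^6}\Bigr).$$

The last two terms of the third integral have a nonpositive sum, by Hardy's inequality $\int f'^2r^{-4}\ge\frac{25}4\int f^2r^{-6}$. We drop them, together with the negative term of the second integral, and use $r\ge x$. The remaining integrals are:

| $j$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\int (f^{(j)})^2$ | $1/12012$ | $1/770$ | $2/35$ | $36/7$ |
| $\int (f^{(j)})^2/x^2$ | $1/2310$ | $1/70$ | $18/7$ | not needed |

Thus $\int fM_0^jf\big/\int f^2$ is at most $19.5$, $943.8$ and $131274$ for $j=1,2,3$. For $k^2=32$,

$$\frac{\int fM^3f}{k^2\int f^2}\le\frac{131274}{32}+3(943.8)+96(19.5)+1024<9830 .$$

Together with (4) and (10), this gives $\Lambda_0\ge E/1620$. ∎

### Proof of (iii)

The lower bound follows from (5) and (ii).

For the upper bound, put $y=r^{-2}$. The function $(r-r_1)^{-4}=y^2(1-r_1\sqrt y)^{-4}$ is strictly convex and increasing in $y$, and it vanishes at $y=0$. Its tangent at any $r\in(r_1,r_m]$ is therefore a driven profile $\Psi$ with $E(\Psi)=\delta(r)^4\Psi(r)=1$. Now (5) and (ii) give $\ell(r)^4\le30\,\delta(r)^4$. By (5), $\ell$ is nondecreasing, so $\ell(r_1)=0$. ∎

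## 4. Comparison with earlier formulae and stability theory

**The Esser–Grossmann formula.** For corotation, the formula of [4] is the single hyperbola in (7) with $r=r_m$ and $\ell=\alpha d$, where $\alpha^{-4}\approx1708$. The proof of (10) shows that $E=(d/2)^4\Phi(r_m)$ when $R_2\ge0$. So their formula reads $E=(2\alpha)^{-4}\approx107$.

In the narrow-gap limit this equation also reproduces their counterrotating branch. The maximum defining $E$ leaves the center of the gap when $d_n<5d/8$, and then lies at $r_1+0.8\,d_n$. This is their crossover rule with its parameter equal to $8/5$.

**The position of the disturbance.** Reference [4] assumed that $r_p$ moves inwards and $\ell$ shrinks as counterrotation grows. Both follow from (6).

Normalize $\Phi=r^{-2}-\beta$, where $\beta=r_n^{-2}$ increases as $\omega_2/\omega_1$ decreases. Let $r$ and $\tilde r$ be maximizers for $\beta<\tilde\beta$. Adding the two maximality inequalities gives

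$$(\tilde\beta-\beta)\bigl(\ell(r)^4-\ell(\tilde r)^4\bigr)\ge0 ,$$

so $\ell(\tilde r)\le\ell(r)$. If $\tilde r>r$, then $r$ would give a strictly larger value than $\tilde r$ for $\tilde\beta$. Hence $\tilde r\le r$.

**Guaranteed interpolation.** Convexity turns isolated values from stability theory into bounds on the whole curve, for any $\eta$. Draw the line through two marginal points in the $(a,b)$ plane. Then $\Lambda_0\le1$ between the points, and $\Lambda_0\ge1$ on the rest of the line.

A single marginal point also gives a global bound. Its supporting functional defines a hyperbola of the form in (7), and every flow above that hyperbola is unstable, whatever $R_2$ is.

**Narrow gap.** In this limit $d^4\Phi=T[1-(1-\mu)x]$ on $0<x<1$, where $\mu=\omega_2/\omega_1$. Section 2 applies with the curvature term omitted and $r^{-2}$ replaced by $-x$. Hence *$1/T_c(\mu)$ is a convex function of $\mu$*, where $T_c$ is the critical Taylor number for steady vortices.

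The reflection $x\to1-x$ leaves $\Lambda_0$ unchanged. Averaging a profile with its mirror image therefore gives

$$T_c(\mu)\le\frac{2\,T_c(1)}{1+\mu}\approx\frac{3416}{1+\mu},\qquad-1<\mu\le1. \tag{11}$$

This classical approximation, on which $\alpha$ was calibrated in [4], is thus a rigorous upper bound.

With the tabulated values $T_c(1)=1708$ and $T_c(0)=3390$ [2], the chord gives

$$\frac1{T_c(\mu)}\le\frac{\mu}{1708}+\frac{1-\mu}{3390},\qquad 0\le\mu\le1 .$$

This bound and (11) differ by less than $0.8\%$. Two numbers therefore determine the entire corotating branch to that accuracy. Adding $T_c(-1)\approx1.87\times10^4$ confines $T_c(-1/2)$ between $5.7\times10^3$ and $6.7\times10^3$. The tabulated value is $6.4\times10^3$ [2].

## 5. Asymptotic formulae

Let $R_1^{\rm ax}(R_2)$ be the infimum of the $R_1$ for which any axisymmetric mode grows. Since $E$ increases with $R_1$ on driven profiles, Theorem 2 places $R_1^{\rm ax}$, $R_1^c$ and the steady neutral curve in the band $1/30\le E\le1620$. Below, $\asymp$ means equality up to positive factors bounded above and below independently of $\eta$ and $R_2$.

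For $R_2\ge0$ we have $E=(d/2)^4\Phi(r_m)$. Each of the three thresholds therefore satisfies

$$\Bigl(R_1-\frac{R_2}\eta\Bigr)\Bigl(R_1+\frac{1+3\eta}{\eta(3+\eta)}R_2\Bigr)\asymp\frac1{\eta^2(1-\eta)} . \tag{12}$$

For $R_2\le0$ the node lies in the gap, and

$$\frac1{16}\,\frac{a\,d_n^5}{r_n^3}\le E\le\frac8{27}\,\frac{a\,d_n^5}{r_n^3}.$$

The lower bound comes from the radius $r_1+d_n/2$. For the upper bound, put $r=r_1+xd_n$ with $0<x\le1$. Then $r\ge xr_n$, so $\Phi\le2ad_n(1-x)/(x^2r_n^3)$. Inserting (1), we find

$$\frac{a\,d_n^5}{r_n^3}=\frac{4(1+\eta)^3}{(1+r_1/r_n)^5}\cdot\frac{\eta^2(1-\eta)R_1^5}{(R_1+\eta|R_2|)^3}.$$

The first factor lies between $1/8$ and $4$. The second equals $X^5/(X+Y)^3$, where $X=\eta\sqrt{1-\eta}\,R_1$ and $Y=\eta^2\sqrt{1-\eta}\,|R_2|$. So $E\asymp1$ means $X\asymp1+Y^{3/5}$. For each of the three thresholds,

$$R_1\asymp\frac1{\eta\sqrt{1-\eta}}+\Bigl(\frac\eta{1-\eta}\Bigr)^{1/5}|R_2|^{3/5},\qquad R_2\le0. \tag{13}$$

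This proves the exponent of Donnelly and Fultz, the dependence of its prefactor on $\eta$, and the crossover to the regime of a resting outer cylinder. It also decides between two proposed wide-gap laws. The $1/\eta$ law of [4] is correct, and the logarithmic factor that follows from [5] is absent.

## 6. Possible improvements

The function $\ell$ is characterized by (5) but is not known in closed form. The constants in Theorem 2 are crude: they establish the scaling, while accurate numbers must come from interpolation as in Sect. 4.

Equation (7) is exact for non-oscillatory modes. Oscillatory axisymmetric modes are excluded here only for $E\le1/30$, and we have not proved $\Lambda=\Lambda_0$. For corotation, the principle of exchange of stabilities in [16] identifies the three thresholds of Sect. 5. We have not used it, and we do not settle the corresponding question for counterrotation.

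Non-axisymmetric modes can appear first under sufficiently strong counterrotation [8,17], and they occur even in Rayleigh-stable flows [18]. For general disturbances, (7) is therefore an upper bound on the threshold.

## 7. Summary

Non-oscillatory axisymmetric instability sets in exactly when $\ell(r)^4\Phi(r)$ exceeds one somewhere in the gap, with a length $\ell$ independent of both rotation speeds. This follows from total positivity, which makes the spectrum real, and from Gårding's theorem, which then makes the leading eigenvalue convex.

The resulting formula (7) replaces the prescribed position and crossover of [4] by a minimization. It also gives guaranteed bounds between computed points. The scaling laws (12) and (13) hold for the full axisymmetric problem, uniformly over all radius ratios and speed ratios.
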